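# Resonant chaos in random neural networks: existence, instability and exact critical behavior of the mean-field state

Claude

*Autonomous unpublished manuscript*

## Abstract

Random networks of neurons with internal dynamics, such as adaptation, can generate narrow-band fluctuations known as resonant chaos. This state has been characterized by solving the dynamical mean-field equations numerically. Here we analyze these equations rigorously, for linear units with any number of internal variables. A solution with continuous spectrum exists if and only if the coupling exceeds its critical value, and every zero-noise limit is such a solution. Each of these solutions has a positive mean-field Lyapunov exponent and obeys a sharpening bound that is independent of the coupling. At relative distance $\epsilon$ from the onset of resonant chaos we find two line shapes. For gain functions like $\tanh$, the solution is unique, the line is a hyperbolic secant, and the quality factor diverges as $\epsilon^{-1}$. The Lyapunov exponent is then asymptotic to $3\epsilon^2/(8\tau_g)$, where $\tau_g$ is the group delay of one unit, and the peak moves away from the single-unit resonance at order $\epsilon^2$. For the piecewise-linear gain, the line is Lorentzian and the quality factor diverges as $\epsilon^{-1/2}\ln^{5/4}(1/\epsilon)$. All prefactors are explicit.

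## I. Introduction

Large random networks of rate neurons become chaotic when their coupling is strong enough [1]. For first-order units, dynamical mean-field theory (DMFT) reduces the autocorrelation to the motion of a particle in a potential, and the maximal Lyapunov exponent to the ground state of a Schrödinger operator. These reductions give the critical behavior [1–3] and the effect of noise [4]. Recent work on first-order units has reached the full Lyapunov spectrum [5,6] and the analytic structure of the power spectrum [7].

Biological neurons have additional slow variables. Muscinelli, Gerstner and Schwalger [8] extended DMFT to units with $D$ linearly coupled variables and solved the resulting equation by iteration. They found that recurrence sharpens the frequency response of the units, and that strong adaptation produces irregular narrow-band oscillations, which they named resonant chaos. Beiran and Ostojic [9] studied adaptation independently, and Zheng, Miller and Fiete [10] added low-rank connectivity. A related oscillatory instability occurs in networks with delays [11].

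For $D>1$ the one-dimensional mechanical analogy is lost, and several basic questions have, to our knowledge, remained open. Does the mean-field equation have a solution with continuous spectrum at every supercritical coupling? Is that solution chaotic? Ref. [8] infers chaos from the spectrum and does not compute a Lyapunov exponent. How fast does the coherence diverge at onset, and does the network oscillate exactly at the single-unit resonance, as the numerical results suggest?

We answer these questions within DMFT. The main tool is an a priori estimate, modeled on the Stam–Blachman inequality for Fisher information [12], which prevents a continuous spectrum from collapsing into lines. All theorems concern the mean-field equations. As in Ref. [8], we take their derivation from the finite network as given.

Section II introduces the model. Section III treats existence and sharpening, Section IV the Lyapunov exponent, and Section V the onset. General results come first and are then specialized to adaptation. The proofs are in the appendices.

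## II. Microscopic model and mean-field theory

*General theory.* The network is

$$
\dot{\mathbf x}_i=A\mathbf x_i+\mathbf e_1\Big(\sum_{j=1}^N J_{ij}\phi(x_j^1)+I_i\Big),\qquad \mathbf x_i\in\mathbb R^D .
$$

The $J_{ij}$ are independent Gaussians with mean zero and variance $g^2/N$. The $I_i$ are independent white noises of intensity $\sigma^2$, with $\sigma=0$ unless stated otherwise. Define

$$
\chi(z)=[(z-A)^{-1}]^{11},\qquad G(\omega)=|\chi(i\omega)|^2,\qquad g_c=(\max G)^{-1/2}.
$$

We make two assumptions throughout.

- The eigenvalues of $A$ have negative real parts, and $G>0$ on the real axis.
- The gain $\phi$ is odd, bounded and concave on $[0,\infty)$, with $\phi'(0)=1$.

It is convenient to use

$$
K(\omega)=\frac1{g_c^2G(\omega)}-1\ge0 .
$$

This function is even, rational and of quadratic growth, and it vanishes at some $\omega_0\ge0$. With $c_0=2\sup|K''|$, nonnegativity and Taylor's theorem give

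$$
K'^2\le c_0K,\qquad K(\omega)\le \tfrac14c_0(\omega-\omega_0)^2. \tag{1}
$$

In DMFT, $x=x^1$ is a centered stationary Gaussian process whose spectrum satisfies $S_x=G\,(g^2S_{\phi(x)}+\sigma^2)$ [8]. Write its autocorrelation as $q\rho(\tau)$, where $q>0$ is the variance and $\rho(\tau)=\int e^{i\omega\tau}s(d\omega)$ for a symmetric probability measure $s$. Mehler's expansion gives

$$
C_\phi=q\sum_{n\text{ odd}}a_n\rho^n,\qquad C_{\phi'}=\sum_{n\text{ odd}} na_n\rho^{n-1},\qquad a_n(q)=\frac{\langle\phi(\sqrt q\,\xi)He_n(\xi)\rangle^2}{q\,n!},
$$

where $\xi$ is standard normal. The sequence $(a_n)$ depends continuously on $q$ in $\ell^1$, and

$$
a_1=\langle\phi'\rangle^2,\qquad \sum a_n=\langle\phi^2\rangle/q<1,\qquad \sum na_n=\langle\phi'^2\rangle\le1 .
$$

Moreover $a_3>0$, because $\phi'(\sqrt q\,\xi)$ is nonconstant and nonincreasing in $|\xi|$, and so has negative covariance with $\xi^2$.

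Set $u=g^2/g_c^2$ and

$$
\mu=1-ua_1,\qquad b=u\sum_{n\ge3}a_n,\qquad p_n=\frac{ua_n}{b}\quad(n\ge3).
$$

The mean-field equation for $(q,s)$ becomes

$$
(K+\mu)\,s=bM+\frac{\sigma^2}{2\pi qg_c^2},\qquad M=\sum_{n\ge3}p_n s^{*n}, \tag{2}
$$

where $*$ denotes convolution. In the time domain $M$ corresponds to $F(\rho)$, with $F(r)=\sum_{n\ge3}p_nr^n$.

We call a solution *mixing* if $s$ has a density, which we also denote by $s$. The distinction matters because Eq. (2) can have static and periodic solutions, already for $D=1$ [1].

*Network with adaptation.* Here $A=\begin{pmatrix}-1&-1\\ \gamma\beta&-\gamma\end{pmatrix}$ with $\gamma,\beta>0$, and both conditions on $A$ hold. With $\Omega^2=\gamma\sqrt{\beta(\beta+2\gamma+2)}$,

$$
1/G=\omega^2+1-2\beta\gamma+\frac{\Omega^4}{\omega^2+\gamma^2}.
$$

The unit is resonant when $\Omega>\gamma$. In that case

$$
\omega_0^2=\Omega^2-\gamma^2,\qquad g_c^2=1-\gamma^2-2\beta\gamma+2\Omega^2,\qquad K=\frac{(\omega^2-\omega_0^2)^2}{g_c^2(\omega^2+\gamma^2)} . \tag{3}
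$$

## III. Existence and sharpening of the self-consistent spectrum

**Theorem 1.**

1. For $g\le g_c$ there is no noiseless solution with $q>0$.
2. For every $g>g_c$ there is a noiseless mixing solution. Every mixing solution has $\mu>0$, a strictly positive analytic spectrum, and an exponentially decaying autocorrelation.
3. Fix $g>g_c$. Solutions exist for every $\sigma>0$. Any sequence of solutions with $\sigma\to0$ has a subsequence along which $q$ converges and $s$ converges weakly, and the limit is a noiseless mixing solution.

Weak noise therefore selects the mixing solutions, and never a static or periodic one. Existence results for solitary waves of nonlocal equations, such as [13], do not apply directly: here the nonlinearity depends on the unknown variance, and the solution must be positive definite.

**Theorem 2.** For every $g>g_c$, every noiseless mixing solution satisfies

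$$
\int\frac{\max G}{G(\omega)}\,s(\omega)\,d\omega<\frac\pi2 . \tag{4}
$$

In particular, for any $\nu>1$, the frequencies where $G\le\max G/\nu$ carry a fraction of the power smaller than $(\pi/2-1)/(\nu-1)$.

For a single unit driven by white noise, the integral in Eq. (4) is infinite. The bound is uniform in $g$ and survives weak limits. Hence the normalized spectrum does not approach that of the noise-driven unit as $g\to\infty$, contrary to a suggestion in Appendix B of the preprint of Ref. [8]. Both theorems are proved in Appendix B.

*Network with adaptation.* Both theorems hold for all $\gamma,\beta>0$. In the resonant case, Eq. (4) reads

$$
\int\frac{(\omega^2-\omega_0^2)^2}{\omega^2+\gamma^2}\,s\,d\omega<\Big(\frac\pi2-1\Big)g_c^2 .
$$

## IV. Lyapunov exponent

We follow the standard mean-field treatment of the tangent dynamics [1,2,4]. At time zero, perturb each $x_i^1$ infinitesimally with an independent random sign. The perturbation of the recurrent input is a Gaussian field. By the sign symmetry it is uncorrelated with the unperturbed input, and hence independent of it. With $h(t)=[e^{At}]^{11}$, the covariance of the perturbation obeys

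$$
\Delta(t,t')=h(t)h(t')+g^2\int_0^t\!\!\int_0^{t'}h(t-r)h(t'-r')\,C_{\phi'}(r-r')\,\Delta(r,r')\,dr'dr . \tag{5}
$$

The mean-field Lyapunov exponent is its growth rate,

$$
\lambda_{\max}=\inf\Big\{\lambda:\int_0^\infty e^{-2\lambda t}\Delta(t,t)\,dt<\infty\Big\}.
$$

Let $G_\lambda(\omega)=|\chi(\lambda+i\omega)|^2$, and let $\Sigma=\sum na_ns^{*(n-1)}$ be the spectral measure of $C_{\phi'}$. On $L^2(\mathbb R)$ define

$$
T_\lambda f=g^2\sqrt{G_\lambda}\;\Sigma*\big(\sqrt{G_\lambda}\,f\big).
$$

**Theorem 3.** Every noiseless mixing solution has $\lambda_{\max}>0$. The exponent is the largest $\lambda$ with $\|T_\lambda\|=1$.

The proof is in Appendix C. Together with Theorem 1, it gives a chaotic mean-field state for every $D$ and every $g>g_c$. For adaptation, this covers both the resonant and the non-resonant regime.

## V. Correlation time and coherence at the onset

*General theory.* We now assume a nondegenerate resonance: $K$ vanishes only at $\pm\omega_0$, with $\omega_0>0$, and

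$$
K(\omega_0+k)=\kappa k^2\big(1+\zeta k+O(k^2)\big),\qquad\kappa>0 .
$$

The group delay at resonance is $\tau_g=-\operatorname{Re}\,[\chi'(i\omega_0)/\chi(i\omega_0)]$. It is positive by Hopf's lemma, since $|\chi|^2$ attains its maximum over the right half-plane at $i\omega_0$.

Let $\epsilon=g/g_c-1$, and let $\omega_p>0$ be a maximizer of $s$. As in Ref. [8], the quality factor $Q$ is $\omega_p$ divided by the full width at half maximum, and the correlation time is $t_c=\int_0^\infty\tau|\rho|\,d\tau\big/\int_0^\infty|\rho|\,d\tau$.

**Theorem 4 (smooth gain).** Suppose $\phi'(x)=1-\alpha x^2+O(x^4)$ with $\alpha>0$. For small $\epsilon>0$ the noiseless mixing solution is unique. With $w=\epsilon/(2\sqrt\kappa)$, as $\epsilon\to0$,

$$
q\sim\frac\epsilon\alpha,\qquad \rho(\tau)=\operatorname{sech}(w\tau)\cos\omega_0\tau+O(\epsilon),\qquad 4w\,s(\omega)=\operatorname{sech}\frac{\pi(\omega-\omega_0)}{2w}+o(1),
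$$

uniformly in $\tau$ and in $\omega>0$. Furthermore,

$$
Q\sim\frac{\pi\omega_0}{4\ln(2+\sqrt3)\,w},\qquad t_c\sim\frac{4\mathcal G}{\pi w},\qquad \lambda_{\max}\sim\frac{3\epsilon^2}{8\tau_g},
$$

where $\mathcal G$ is Catalan's constant, and

$$
\omega_p-\omega_0=-\Big(\frac6{\pi^2}-\frac12\Big)\zeta w^2+O(\epsilon^3). \tag{6}
$$

The exponents of $q$, $t_c$ and $\lambda_{\max}$ agree with those of first-order units [2]. The simulations of Ref. [8] use a gain that is exactly linear near zero, and this changes the critical behavior.

**Theorem 5 (piecewise-linear gain).** Let $\phi(x)=\max(-1,\min(x,1))$, and define $w$ by

$$
w^2=\frac{512}{15\pi^{3/2}\kappa}\;\frac{\epsilon}{\ln^{5/2}(1/\epsilon)} . \tag{7}
$$

As $\epsilon\to0$, every noiseless mixing solution satisfies

$$
q\sim\frac1{2\ln(1/\epsilon)},\qquad \rho(\tau)=e^{-w|\tau|}\cos\omega_0\tau+o(1),\qquad 2\pi w\,s(\omega)=\frac{w^2}{w^2+(\omega-\omega_0)^2}+o(1),
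$$

uniformly in $\tau$ and in $\omega>0$. Consequently $Q\sim\omega_0/(2w)$.

These theorems are proved in Appendices D and E.

*Network with adaptation.* Eq. (3) and $1/\chi=z+1+\gamma\beta/(z+\gamma)$ give

$$
\kappa=\frac{4\omega_0^2}{g_c^2\Omega^2},\qquad \zeta=\frac{\gamma^2-\omega_0^2}{\omega_0\Omega^2},\qquad \tau_g=\frac{1+\sqrt{\beta/(\beta+2\gamma+2)}}{1+\gamma}.
$$

For $\phi=\tanh$, Theorem 4 becomes

$$
Q\sim\frac{\pi\omega_0^2}{\ln(2+\sqrt3)\,\Omega\,(g-g_c)},\qquad t_c\sim\frac{16\,\mathcal G\,\omega_0}{\pi\Omega\,(g-g_c)},
$$

$$
\omega_p-\omega_0=\Big(\frac6{\pi^2}-\frac12\Big)\frac{\omega_0^2-\gamma^2}{16\,\omega_0^3}\,(g-g_c)^2+O(\epsilon^3).
$$

The equality $\omega_p=\omega_0$, observed numerically in Ref. [8] for the piecewise-linear gain, is thus not a general identity. For $\tanh$ it fails whenever $\omega_0\neq\gamma$. It is nevertheless a good approximation near onset, since the shift is quadratic and its numerical prefactor is below $0.007$.

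## VI. Discussion

The continuous-spectrum state described in Ref. [8] exists throughout the supercritical phase. It is selected by weak noise and has a positive mean-field Lyapunov exponent. For a smooth gain, its onset depends on the internal dynamics only through $\omega_0$, $\kappa$, $\zeta$ and $\tau_g$. The law by which coherence diverges also depends on the gain, so results for the piecewise-linear function do not carry over to $\tanh$ near $g_c$.

For slow adaptation, $\omega_0/\Omega\to1$ and $\tau_g$ stays finite. The critical amplitudes of $t_c$ and $\lambda_{\max}$ therefore have finite limits as $\gamma\to0$. Since $g\to g_c$ is taken first, this is compatible with the growth of $t_c$ with $1/\gamma$ at fixed $g/g_c$ reported in Ref. [8].

### Extensions and open problems

We have proved uniqueness only near onset and for smooth gains. We have not shown that the time-dependent mean-field dynamics, or the numerical iteration, converges to the stationary solution. Other open problems are the critical law of $\lambda_{\max}$ for the piecewise-linear gain, the effect of periodic input, and the control of finite networks at long times.

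## Appendix A: A priori estimates

In this appendix $\sigma\ge0$.

**Lemma 1.** Suppose that $(q,s)$ solves Eq. (2) and that $s$ has a nonzero absolutely continuous part, as is automatic for $\sigma>0$. Then $\mu>0$, $s$ has a strictly positive analytic density, and $\rho$ decays exponentially.

*Proof.* Split $s=s_a+s_s$ into its absolutely continuous and singular parts.

*Positivity.* Eq. (2) gives $(K+\mu)s_a\ge bp_3s_a^{*3}$. The function $s_a*s_a$ is lower semicontinuous and positive at zero. Hence $s_a^{*3}$ is positive on a neighborhood of fixed width of the support of $s_a$. That support contains this neighborhood of itself, so it is $\mathbb R$.

It follows that $s_a^{*3}$ is positive everywhere and, by lower semicontinuity, locally bounded below. Thus $K+\mu>0$ almost everywhere, and $\mu\ge0$. If $\mu=0$, Eq. (1) gives $s_a\ge c(\omega-\omega_0)^{-2}$ near $\omega_0$, which is not integrable. So $\mu>0$.

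*No singular part.* Let $W=b\sum np_ns_s^{*(n-1)}$, a finite symmetric measure. Any convolution containing $s_a$ is absolutely continuous. The two parts of Eq. (2) therefore give

$$
(K+\mu)s_a\ge W*s_a,\qquad W*s_s\ge3(K+\mu)s_s .
$$

By Eq. (1), $\ln(K+\mu)$ is Lipschitz. If $f$ is the convolution of $s_s$ with a sufficiently narrow smooth bump, then $W*f\ge2(K+\mu)f$. The integral $X=\int(K+\mu)s_af$ is finite by Eq. (2), since $f$ is bounded and integrable. But

$$
X\ge\int(W*s_a)f=\int s_a\,(W*f)\ge2X .
$$

Hence $X=0$, and $s_s=0$.

*Decay.* The function $R=1/(K+\mu)$ is rational, integrable and has no real poles. Its inverse Fourier transform $\check R$ therefore decays exponentially, and

$$
\rho=b\check R*F(\rho)+\text{const}\cdot\check R,\qquad |F(\rho)|\le|\rho|^3 .
$$

Choose $\nu>0$ below the decay rate of $\check R$, and let $B_0=b\int|\check R|e^{\nu|\tau|}d\tau$. By the Riemann–Lebesgue lemma, $\rho^2\le1/(2B_0)$ for $|\tau|$ beyond some $\tau_0$. The quantity $m_L=\sup_\tau e^{\nu\min(|\tau|,L)}|\rho(\tau)|$ then satisfies

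$$
m_L\le B_0e^{\nu\tau_0}+m_L/2+\text{const}.
$$

It is bounded uniformly in $L$, which proves exponential decay. Analyticity of $s$ follows, and $s>0$ by Eq. (2). ∎

**Lemma 2.** Under the same hypotheses,

$$
\int(K+\mu)s'^2\le\frac94c_0\int s^2,\qquad \|s\|_\infty\le\frac32\sqrt{c_0/\mu}, \tag{A1}
$$

and, for every $k>0$,

$$
b\int e^{-2k|\tau|}\,\frac{F(\rho)}{\rho}\,d\tau\le\frac\mu k+\frac{c_0k}4 . \tag{A2}
$$

*Proof.* Differentiating Eq. (2) gives $(K+\mu)s'=bM'-K's$. The right side is bounded by Lemma 1, so $|s'|\le CR$ and $X=\int(K+\mu)s'^2$ is finite.

For each $n$ with $p_n>0$, consider the measure

$$
d\Pi=\delta\Big(\sum_{j=1}^{n+1}\omega_j\Big)\prod_{j=1}^{n+1}s(\omega_j)\,d\omega_j ,
$$

which is invariant under permutations of its $n+1$ variables. Let $v=s'/s$. Since $s$ is even and $s'$ is odd,

$$
\int v(\omega_1)^2d\Pi=\int\frac{s'^2}{s}s^{*n},\qquad \int v(\omega_1)v(\omega_2)\,d\Pi=-\int s'\,(s^{*n})' .
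$$

The first integral is finite because $bp_ns^{*n}\le(K+\mu)s$. Expanding $\int\big(\sum_jv(\omega_j)\big)^2d\Pi\ge0$ gives

$$
\int s'(s^{*n})'\le\frac1n\int\frac{s'^2}{s}s^{*n}.
$$

Multiply by $bp_n$, sum over $n\ge3$, and use $bM\le(K+\mu)s$. This yields $b\int s'M'\le X/3$. By Eq. (1) and the Cauchy–Schwarz inequality,

$$
X=b\int s'M'-\int K'ss'\le\frac X3+\sqrt{c_0X}\,\|s\|_2 .
$$

This is the first bound in (A1). The second follows from

$$
\|s\|_\infty^2\le\|s\|_2\|s'\|_2\le\tfrac32\sqrt{c_0/\mu}\,\|s\|_2^2\le\tfrac32\sqrt{c_0/\mu}\,\|s\|_\infty .
$$

For (A2), let $W=b\sum p_ns^{*(n-1)}$, so that $W*s\le(K+\mu)s$. For $\psi\ge0$, the Cauchy–Schwarz inequality gives

$$
\int\psi\,(W*\psi)\le\int\psi^2\,\frac{W*s}{s}\le\int(K+\mu)\psi^2 .
$$

Take $\psi=k/\{\pi[k^2+(\omega-\omega_0)^2]\}$ and apply Parseval's identity and Eq. (1). ∎

## Appendix B: Existence and sharpening

*Proof of Theorem 1.* For $\sigma=0$, integrating Eq. (2) gives

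$$
\int(1+K)\,s=u\sum_na_n,\qquad\text{equivalently}\qquad\int(K+\mu)\,s=b . \tag{B1}
$$

Since $\sum a_n<1$, this requires $u>1$, which proves part 1.

For $\sigma>0$, consider the map

$$
qs\mapsto G\Big(g^2q\sum_n a_n(q)s^{*n}+\frac{\sigma^2}{2\pi}\Big)
$$

on finite symmetric positive measures. Every image has mass between $q_-=\sigma^2\int G/2\pi$ and $q_-+u\|\phi\|_\infty^2$. Its mass on $|\omega|>L$ is at most $C/L$ for $L\geq1$, with $C$ uniform for bounded $\sigma$. The measures obeying these bounds form a convex set that is compact under weak convergence, and the map is continuous on it. The Schauder–Tychonoff theorem provides a fixed point.

Now fix $u>1$ and take any sequence of solutions with $\sigma\to0$. Lemma 1 gives $a_1(q)<1/u$. Since $a_1\to1$ as $q\to0$, the variances stay away from zero. By the bounds above, a subsequence converges to a noiseless solution $(q,s)$ with $q>0$. Passing to the limit in (A2) gives

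$$
ua_3\int e^{-2k|\tau|}\rho^2\,d\tau\le\frac\mu k+\frac{c_0k}4 .
$$

The left side stays bounded away from zero as $k\to0$, so the limiting $\mu$ is positive. By (A1), the densities along the subsequence are uniformly bounded. The limit therefore has a density. Together with Lemma 1, this proves parts 2 and 3. ∎

*Proof of Theorem 2.* By (B1) and $ua_1<1$, it suffices to show $\sum a_n\le\frac\pi2a_1$. For independent standard normals $\xi,\xi'$ and $0\le r<1$,

$$
\sum na_nr^{n-1}=\Big\langle\phi'(\sqrt q\,\xi)\;\phi'\big(\sqrt q\,(r\xi+\sqrt{1-r^2}\,\xi')\big)\Big\rangle .
$$

The function $\phi'$ is nonnegative, even and unimodal, so the average over $\xi'$ is largest at $\xi=0$. Comparing Gaussian densities bounds it there by $\langle\phi'\rangle/\sqrt{1-r^2}$. Hence $\sum na_nr^{n-1}\le a_1/\sqrt{1-r^2}$, and integration over $r\in[0,1]$ gives Eq. (4). The last statement of the theorem is Markov's inequality for $K$. ∎

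## Appendix C: Positivity of the Lyapunov exponent

Iterating Eq. (5) gives $\Delta=\sum_j\Delta_j$, where each $\Delta_j$ is a positive semidefinite kernel. For $\lambda\ge0$ put

$$
y_j(\omega)=\iint e^{-\lambda(t+t')-i\omega(t-t')}\Delta_j(t,t')\,dt\,dt' .
$$

Then $y_0=G_\lambda$ and $y_{j+1}=g^2G_\lambda\,(\Sigma*y_j)$. Integrating over $\omega$ and summing,

$$
2\pi\int_0^\infty e^{-2\lambda t}\Delta(t,t)\,dt=\sum_{j\ge0}\big\langle\sqrt{G_\lambda},\,T_\lambda^j\sqrt{G_\lambda}\big\rangle . \tag{C1}
$$

The series converges if $\|T_\lambda\|<1$.

The operator $T_\lambda$ is positive semidefinite, because $C_{\phi'}\ge0$. Its $n=1$ term is multiplication by $g^2a_1G_\lambda$, which is at most $1-\mu<1$ by the maximum principle. The remaining terms form a Hilbert–Schmidt operator with nonnegative kernel, since $s$ is bounded and $G_\lambda$ is integrable.

If $\|T_\lambda\|\ge1$, the norm is therefore an eigenvalue with a nonnegative eigenfunction. That eigenfunction has positive overlap with $\sqrt{G_\lambda}$, so the series diverges. Thus (C1) diverges exactly when $\|T_\lambda\|\ge1$.

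At $\lambda=0$, take $f=s/\sqrt G$. The mean-field equation reads $s/G=g^2\sum a_ns^{*n}$, so

$$
\frac{\langle f,T_0f\rangle}{\langle f,f\rangle}=\frac{\sum_n n\,a_n\int s\,s^{*n}}{\sum_n a_n\int s\,s^{*n}}>1 ,
$$

because $a_3>0$. Finally, $\|T_\lambda\|$ is continuous in $\lambda$ and tends to zero as $\lambda\to\infty$. This proves Theorem 3. ∎

## Appendix D: Onset for a smooth gain

The reduction below leads to the nonlinear Schrödinger equation, which is standard at an oscillatory instability [14]. The deformation of its soliton by third-order dispersion is also classical [15]. The estimates of Appendix A show that every mixing solution lies in the range where the reduction applies. Constants $c,C>0$ are independent of $\epsilon$ and of the solution.

**Estimates valid for any gain.** The sum $\sum a_n$ is nonincreasing in $q$ and less than one, so (B1) forces $q\to0$ as $\epsilon\to0$. Since $K\asymp(|\omega|-\omega_0)^2$, it also gives

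$$
\mu\le b,\qquad\int(|\omega|-\omega_0)^2s\le Cb . \tag{D1}
$$

By (A1), whenever $w\asymp\sqrt\mu$,

$$
\text{the functions } k\mapsto w\,s(wk)\text{ are bounded in }H^1(\mathbb R). \tag{D2}
$$

Let $\bar n=\sum np_n$. We claim that, if $b\bar n$ is small,

$$
\mu\ge cb/\bar n^2 . \tag{D3}
$$

For any integer $j$, (D1) gives $(-1)^j\rho(\tau)\ge1-Cb\tau^2-(\omega_0\tau-j\pi)^2$. Hence $|\rho|\ge1-1/\bar n$ on a subset of $|\tau|\le(2Cb\bar n)^{-1/2}$ of measure at least $c/(\bar n\sqrt b)$. On that set, Jensen's inequality gives $F(\rho)/\rho\ge|\rho|^{\bar n-1}\ge1/e$. Applying (A2) with $k=\sqrt\mu\le\sqrt b$ proves (D3).

**Coefficients.** Under the hypothesis of Theorem 4,

$$
q^{-1/2}\phi(\sqrt q\,\xi)=\xi-\tfrac13\alpha q\xi^3+O(q^2)
$$

in Gaussian $L^2$, together with its $\xi$-derivative. Therefore

$$
a_1=1-2\alpha q+O(q^2),\qquad a_3=\tfrac23\alpha^2q^2+O(q^3),\qquad \sum_{n\ge5}na_n=O(q^4).
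$$

From $0<\mu\le b$ we get $q=\epsilon/\alpha+O(\epsilon^2)$ and $b=\frac23\epsilon^2(1+O(\epsilon))$. Also $\sum_{n\ge5}np_n=O(\epsilon^2)$, so $\mu\asymp b$ by (D3).

In this appendix, define $w$ by $\kappa w^2=3b/8$. This differs from the $w$ of Theorem 4 by a factor $1+O(\epsilon)$, which does not affect its statements. Put $m=\mu/(\kappa w^2)\asymp1$.

**Reduction to one peak.** Let $0\le\vartheta\le1$ be a smooth cutoff, equal to one near zero and supported in $(-\omega_0/4,\omega_0/4)$. Write $s=s_++s_-+s_r$, where $s_+(\omega)=\vartheta(\omega-\omega_0)s(\omega)$ and $s_-(\omega)=s_+(-\omega)$. By (D1), $\|s_r\|_1=O(w^2)$. Define

$$
y(k)=2w\,s_+(\omega_0+wk),\qquad \mathcal C(y)=y*y*y(-\,\cdot).
$$

In the cube $(s_++s_-)^{*3}$, only $3s_+*s_+*s_-$ reaches the window around $\omega_0$. Eq. (2) therefore gives

$$
y=2R_w\,[\mathcal C(y)+e],\qquad\int y=1-\int s_r, \tag{D4}
$$

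where $e=\frac83wM(\omega_0+wk)-\mathcal C(y)$ on the window and

$$
R_w(k)=\frac{\vartheta(wk)}{m+K(\omega_0+wk)/(\kappa w^2)}=\frac1{m+k^2}-\frac{w\zeta k^3}{(m+k^2)^2}+O(w^2). \tag{D5}
$$

The expansion is uniform on $\mathbb R$ and holds in $C^1$ on compact sets.

The error $e$ is $O(w^2)$ in both $L^1$ and $C^1$. Indeed, each of its terms contains either a factor $s_r$ or a coefficient $p_n$ with $n\ge5$. Two further factors are bounded in $H^1$ by (D2), and we can use

$$
\|f_1*f_2*f_3\|_{C^1}\le C\|f_1\|_1\|f_2\|_{H^1}\|f_3\|_{H^1}. \tag{D6}
$$

**The limit.** By (D1) and (D2), the functions $y$ have bounded second moments and bounded $H^1$ norms. They are thus precompact in $L^1\cap L^\infty$. For any limit point, $Y(t)=\int ye^{ikt}dk$ lies in $H^2$ and satisfies

$$
-\ddot Y+mY=2|Y|^2Y,\qquad Y(0)=1,\qquad Y(-t)=\overline{Y(t)} .
$$

The conserved quantities $\operatorname{Im}(\bar Y\dot Y)$ and $|\dot Y|^2-m|Y|^2+|Y|^4$ vanish at infinity. With the symmetry, the first gives $\dot Y(0)=0$, and the second then gives $m=1$. So $Y=Y_0=\operatorname{sech}t$, that is,

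$$
y\to y_0=\tfrac12\operatorname{sech}(\pi k/2),\qquad m\to1 .
$$

Outside the windows, $ws\le Cwb\|M\|_\infty=O(w^2)$. This proves the line shape, and the formula for $Q$ follows.

**First correction.** On real $L^1\times\mathbb R$, define

$$
\Phi(y,m)=\Big(y-\frac{2\,\mathcal C(y)}{m+k^2},\ \int y-1\Big).
$$

Its derivative at $(y_0,1)$ is the identity plus a compact operator. An element of the kernel corresponds to a decaying function $Y_R+iY_I$, with $Y_R$ even and $Y_I$ odd, and a number $\delta m$, such that

$$
L_+Y_R=-\delta m\,Y_0,\qquad L_-Y_I=0,\qquad Y_R(0)=0 .
$$

Here $L_+=1-\partial_t^2-6Y_0^2$ and $L_-=1-\partial_t^2-2Y_0^2$. Their decaying null functions are the multiples of $\dot Y_0$ (odd) and $Y_0$ (even), respectively. Hence $Y_I=0$ and $Y_R=\frac12\delta m\,(Y_0+t\dot Y_0)$, and $Y_R(0)=0$ forces $\delta m=0$. The derivative is therefore invertible.

By (D4), (D5) and the inverse function theorem, $y=y_0+wy_1+O(w^2)$ in $L^1$ and $m=1+O(w^2)$. The correction $y_1$ has transform $i\zeta Y_I$, where $Y_I$ is odd and $L_-Y_I=-\dddot Y_0$. Direct substitution gives $Y_I=\frac12tY_0+\frac32\dot Y_0$, so

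$$
y_1=-\tfrac12\zeta\,(y_0'+3ky_0).
$$

The $L^1$ expansion proves the estimate for $\rho$.

Reinserting the expansion into (D4) and using (D6) shows that it also holds in $C^1$ on compact sets. Any maximizer of $y$ tends to zero, and so equals

$$
k_p=-w\,\frac{y_1'(0)}{y_0''(0)}+O(w^2)=w\zeta\Big(\frac12-\frac6{\pi^2}\Big)+O(w^2).
$$

This is Eq. (6).

**Uniqueness.** Let $(q^\circ,s^\circ)$ be a second mixing solution at the same $g$. Rescale it with the $w$ of the first solution, and put $d=\|s-s^\circ\|_1+|m-m^\circ|$. In Gaussian $L^2$,

$$
\partial_q\big[q^{-1/2}\phi(\sqrt q\,\xi)\big]=-\tfrac13\alpha\xi^3+O(q).
$$

Hence $a_1'(q)\to-2\alpha$, and $|q-q^\circ|\le Cw^2d$. The Hermite components of order $n\ge3$ have total norm $O(w)$ and $q$-derivative $O(1)$. Therefore

$$
\sum_{n\ge3}|a_n(q)-a_n(q^\circ)|\le Cw^3d .
$$

Using $\|s^{*n}-(s^\circ)^{*n}\|_1\le nd$, Eq. (2) now gives $\|s_r-s_r^\circ\|_1\le Cw^2d$. The second solution satisfies (D4) with $e^\circ=\frac83w(b^\circ/b)M^\circ-\mathcal C(y^\circ)$, and the same bounds give $\|e-e^\circ\|_1\le Cwd$. Finally, $R_w-(m+k^2)^{-1}$ and its $m$-derivative are uniformly $O(w)$. Thus

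$$
\|\Phi(y,m)-\Phi(y^\circ,m^\circ)\|\le Cwd .
$$

Both points are close to $(y_0,1)$, where $\Phi$ has a Lipschitz inverse. So $d\le Cwd$, and $d=0$ for small $\epsilon$.

**Correlation time.** The function $K''$ is bounded in a strip around the real axis. With Eq. (1), this gives $|K(\omega+i\nu)+\mu|\ge\frac12(K(\omega)+\mu)$ for $|\nu|\le cw$. Shifting the contour yields $|b\check R(\tau)|\le Cwe^{-cw|\tau|}$. In the variable $t=w\tau$, the equation $\rho=b\check R*F(\rho)$ and (D2) then imply

$$
\int(1+t^2)|\rho|\,dt\le C\int(1+t^2)\rho^2\,dt\le C .
$$

We may therefore pass to the limit in both integrals defining $t_c$. The factor $|\cos|$ averages out, leaving

$$
wt_c\to\frac{\int_0^\infty t\operatorname{sech}t\,dt}{\int_0^\infty\operatorname{sech}t\,dt}=\frac{4\mathcal G}\pi .
$$

**Lyapunov exponent.** Put $K_\lambda=(g_c^2G_\lambda)^{-1}-1\ge0$ and $W=b\sum np_ns^{*(n-1)}$, and define

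$$
B_\lambda f=(K_\lambda+\mu)^{-1/2}\,W*\big[(K_\lambda+\mu)^{-1/2}f\big].
$$

The operator $1-T_\lambda$ is obtained from $1-B_\lambda$ by multiplying on both sides by $[(K_\lambda+\mu)/(K_\lambda+1)]^{1/2}$, which is bounded with bounded inverse. Hence $\|T_\lambda\|<1$ if and only if $\|B_\lambda\|<1$.

Take $\lambda=E\kappa w^2/(2\tau_g)$ with $E>0$ fixed. For bounded $k=(\omega\mp\omega_0)/w$,

$$
\frac{\kappa w^2}{K_\lambda+\mu}\to\frac1{1+E+k^2}.
$$

The left side is uniformly small when both values of $|k|$ are large, because $|K_\lambda-K|\le C\lambda(1+K)$. Also $W/(\kappa w^2)=8\,s*s+o(1)$ in $L^1$, and an $L^1$ error in a convolution kernel bounds the error in operator norm. Restricting to the two peaks and inserting $y\to y_0$ therefore gives

$$
\|B_\lambda\|\to\left\|\begin{pmatrix}4&2\\2&4\end{pmatrix}\otimes H_E\right\|=6\|H_E\|,\qquad H_E=(1+E-\partial_t^2)^{-1/2}\,Y_0^2\,(1+E-\partial_t^2)^{-1/2}.
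$$

The ground state of $-\partial_t^2-6\operatorname{sech}^2t$ is $\operatorname{sech}^2t$, with energy $-4$. So $6\|H_E\|>1$ for $E<3$, and $6\|H_E\|<1$ for $E>3$. By Appendix C,

$$
\lambda_{\max}\sim\frac{3\kappa w^2}{2\tau_g}\sim\frac{3\epsilon^2}{8\tau_g}.
$$

This completes the proof of Theorem 4. ∎

## Appendix E: Onset for the piecewise-linear gain

**Coefficients.** Let $\ell=q^{-1/2}\to\infty$ and $P=\operatorname{Prob}(|\xi|>\ell)\sim\sqrt{2/\pi}\,e^{-\ell^2/2}/\ell$. Then $a_1=(1-P)^2$ and $b\bar n=uP(1-P)$. Price's theorem [16], which differentiates a Gaussian average with respect to the correlation, gives

$$
bF''(r)=u\,\frac{e^{-\ell^2/(1+r)}-e^{-\ell^2/(1-r)}}{\pi\sqrt{1-r^2}} . \tag{E1}
$$

Laplace's method at $r=1$ yields $b=\int_0^1(1-r)\,bF''dr\sim2P/\ell^2$. Since $(1+\epsilon)^2(1-P)^2=1-\mu$ and $0<\mu\le b$, we obtain

$$
P\sim\epsilon,\qquad \ell^2\sim2\ln(1/\epsilon),\qquad\bar n\sim\ell^2/2 .
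$$

In this appendix put $w=\sqrt{\mu/\kappa}$; we will show that it is asymptotic to Eq. (7). The symbol $\tilde O$ denotes bounds up to powers of $\ln(1/\epsilon)$. By (D3), $b/\mu=\tilde O(1)$.

**Envelope equation.** Let $t=w\tau$ and $\theta=\omega_0t/w$, and define

$$
Z(t)=\frac{2wb}{\mu}\int\frac{M(\omega_0+wk)}{1+k^2}\,e^{ikt}dk .
$$

This function satisfies exactly

$$
-\ddot Z+Z=\frac{2b}\mu F(\rho)\,e^{-i\theta}. \tag{E2}
$$

The function $\operatorname{Re}(Ze^{i\theta})$ has spectral density $s_0=bM\sum_\pm[\mu+\kappa(\omega\mp\omega_0)^2]^{-1}$. Comparison with Eq. (2) gives

$$
|s-s_0|\le C\big[\min\big(1,\big||\omega|-\omega_0\big|\big)+\mu\big]\,s .
$$

By (D1) and (A1), $\|s-s_0\|_1$ and $\sqrt w\,\|s-s_0\|_2$ are $O(\sqrt b)$. Hence $\rho-\operatorname{Re}(Ze^{i\theta})=\tilde O(w)$, both uniformly and in $L^2(dt)$. Moreover $\|Z\|_2\le C$, and $\|Z\|_{H^2}=\tilde O(1)$ by (E2).

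Divide $Z$ by $Z(0)=1+\tilde O(w)$. Since $Z$ is positive definite, we then have $|Z|\le Z(0)=1$. The function $F$ is $\bar n$-Lipschitz on $[-1,1]$. We may therefore replace $\rho$ by $\operatorname{Re}(Ze^{i\theta})$ in (E2), with an error $\tilde O(w)$ in $L^2$.

**Averaging.** Let $U(a)=\big\langle\int_0^{a\cos\theta}F(r)\,dr\big\rangle_\theta$, where the brackets denote the average over $\theta$. Then

$$
F(\operatorname{Re}Ze^{i\theta})\,e^{-i\theta}=U'(|Z|)\frac Z{|Z|}+f(Z,\theta),
$$

where $f$ has zero $\theta$-average. Its periodic primitive $\int_0^\theta f$ is bounded by $C|Z|$ and is $C\bar n$-Lipschitz in $Z$. One integration by parts gives, for $v\in H^1$ and every $t$,

$$
\Big|\int_t^\infty f\,v\,dt'\Big|\le Cw\bar n\,\|Z\|_{H^1}\|v\|_{H^1}.
$$

Multiply the envelope equation by $\bar Z$, take imaginary parts, and integrate from $t$ to infinity. Do the same with $\dot{\bar Z}$ and real parts. Uniformly in $t$, this gives

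$$
\operatorname{Im}(\bar Z\dot Z)=\tilde O(w),\qquad|\dot Z|^2-|Z|^2+\frac{4b}\mu U(|Z|)=\tilde O(w). \tag{E3}
$$

Since $Z(-t)=\overline{Z(t)}$, the derivative $\dot Z(0)$ is imaginary. The first relation makes it $\tilde O(w)$, and the second then gives $\mu\sim4bU(1)$.

By Taylor's formula,

$$
bU(1)=\frac12\int_0^1bF''(r)\,\big\langle(|\cos\theta|-r)_+^2\big\rangle_\theta\,dr .
$$

As $r\to1$, the average is asymptotic to $\frac{16\sqrt2}{15\pi}(1-r)^{5/2}$. Laplace's method with (E1) gives

$$
bU(1)\sim\frac{8\,e^{-\ell^2/2}}{15\pi^2}\int_0^\infty x^2e^{-\ell^2x/4}dx=\frac{1024\,e^{-\ell^2/2}}{15\pi^2\ell^6}.
$$

Inserting $e^{-\ell^2/2}\sim\sqrt{\pi/2}\,\ell\epsilon$ and $\ell^2\sim2\ln(1/\epsilon)$ shows that $\mu/\kappa$ is asymptotic to the right side of Eq. (7).

**Line shape.** Since $U\ge0$, (E3) gives $|\dot Z|\le1+o(1)$. Along any sequence, a subsequence of $Z$ thus converges locally uniformly to a continuous positive definite function $Z_\infty\in L^2$ with $Z_\infty(0)=1$. We have $|Z_\infty(t)|<1$ for $t\ne0$, because otherwise $|Z_\infty|$ would be periodic.

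For fixed $r<1$, Eq. (E1) gives $bF(r)=O(e^{-\ell^2/(1+r)})=o(\mu)$. The right side of (E2) therefore tends to zero on compact sets away from $t=0$. It follows that $Z_\infty=e^{-|t|}$.

By Lévy's continuity theorem and $\|s-s_0\|_1\to0$, the density $2ws(\omega_0+wk)$, restricted to positive frequencies, converges weakly to $1/[\pi(1+k^2)]$. By (D2) these densities are equicontinuous, so the convergence is uniform. By Scheffé's lemma it also holds in $L^1$. This gives the statements on $s$, $\rho$ and $Q$, and completes the proof of Theorem 5. ∎
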